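\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\par\bigskip}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gap}{\trianglelefteq}
\newcommand{\ngap}{\ntrianglelefteq}

\begin{document}

\title{A short proof that strong immersion well-quasi-orders digraphs without long alternating paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nash-Williams conjectured that strong immersion is a well-quasi-ordering of finite graphs.
For digraphs this fails, but Liu and Muzi proved that it holds, even with vertex labels from a well-quasi-order, once the number of changes of direction along a path is bounded.
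We give a short proof of their theorem.
It makes no use of series-parallel decompositions, the grid theorem or the Erd\H{o}s--P\'osa property, and it quotes only Higman's lemma, Menger's theorem and the Erd\H{o}s--Szekeres theorem on monotone subsequences.
\end{abstract}

\section{Introduction}

All digraphs here are finite and may have parallel edges.
They have no loops unless we say so.

A {\it quasi-order} is a set with a reflexive and transitive relation $\le$.
It is a {\it well-quasi-order} if each infinite sequence $a_1,a_2,\dots$ of its elements has two terms $a_i\le a_j$ with $i<j$.

Kruskal \cite{kruskal} proved that topological containment well-quasi-orders trees, and Robertson and Seymour proved that minors \cite{rs20} and weak immersions \cite{rs23} well-quasi-order all graphs.
The corresponding conjecture of Nash-Williams \cite{nw65} for strong immersions is, to our knowledge, still open.
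For digraphs, paths that change direction many times give infinite antichains under both butterfly minors and immersions.
Chudnovsky, Muzi, Oum, Seymour and Wollan (see \cite{muzi}) showed that excluding such paths restores well-quasi-ordering for butterfly minors, and Liu and Muzi \cite{lm} did the same for strong immersions.
The latter result is the subject of this paper.

Let $D$ and $D'$ be digraphs, possibly with loops.
A {\it strong immersion embedding}, or simply an {\it embedding}, $\eta$ of $D$ in $D'$ sends the vertices of $D$ to distinct vertices of $D'$, and sends each edge from $u$ to $v$ to a directed path from $\eta(u)$ to $\eta(v)$ (a directed cycle through $\eta(u)$ if $u=v$).
The images of distinct edges must be edge-disjoint, and $\eta(e)$ may contain $\eta(w)$ only if $w$ is an end of $e$.
Following \cite{lm}, we call an orientation of a path a {\it thread}.
Its {\it pivots} are the internal vertices at which both edges enter or both edges leave, and it is a {\it $k$-alternating path} if it has exactly $k$ pivots.
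A thread with at least $k$ pivots contains a $k$-alternating path.

\begin{theorem}[Liu and Muzi \cite{lm}] \label{main}
Fix an integer $k\ge1$ and a well-quasi-order $(Q,\le_Q)$.
Let $D_1,D_2,\dots$ be digraphs, possibly with loops, none of which contains a $k$-alternating path, and let $\phi_i:V(D_i)\to Q$ for each $i$.
Then for some $i<j$ there is a strong immersion embedding $\eta$ of $D_i$ in $D_j$ with $\phi_i(v)\le_Q\phi_j(\eta(v))$ for all $v\in V(D_i)$.
\end{theorem}

As observed in \cite{lm}, the hypothesis is necessary for classes closed under subgraphs, because alternating paths with marked ends form an antichain.
Other classes known to be well-quasi-ordered by strong immersion include tournaments \cite{cs}, semicomplete digraphs \cite{bpp}, and Eulerian digraphs of bounded carving width \cite{ckk}.

The only earlier proof of Theorem \ref{main} that we know is the original one.
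It first well-quasi-orders two-terminal series-parallel digraphs, using a hierarchy of classes and K\v{r}\'{\i}\v{z}'s tree theorem \cite{kriz}.
It then uses the grid theorem and an Erd\H{o}s--P\'osa argument to hit the extremal alternating paths that lie in no series-parallel piece.
Finally it uncrosses these pieces, replaces them by gadgets, and lifts an embedding from the gadgets back to the digraphs.

We avoid these steps by changing the parameter of the induction: we count changes of direction only along threads that start at a root $r$.
If a connected subgraph is too complicated for the induction hypothesis, then every thread from $r$ must reach it without changing direction.
Within a block, any two connected sets with this property intersect (Lemma \ref{targets}), so boundedly many vertices meet all of them.
Thus the digraph is a tree of pieces, glued at cut-vertices, to each of which the induction hypothesis applies after boundedly many vertices are deleted.
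Series-parallel pieces need no separate treatment.

We keep several ideas of \cite{lm}, although we assume none of its results.
These are following directed paths down the block tree, splitting a block along a minimum edge-cut and embedding its two sides in different places, finding alternating paths in a ladder, and storing deleted vertices and loops in labels.
The rooted induction is modelled on the standard tree-depth proof of Ding's theorem \cite{ding} on graphs without long paths.
The sources of Lemmas \ref{minimal} and \ref{hitting} are given where those lemmas are stated.

\subsection{Organization of the paper}

Section \ref{sec:wqo} contains the order-theoretic tools.
Section \ref{sec:hit} shows that pairwise intersecting connected sets can be met by few vertices.
The decomposition is obtained in Section \ref{sec:branches}, and embeddings of its pieces are assembled in Section \ref{sec:embed}.
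The induction is completed in Section \ref{sec:final}.

\subsection{Notation}

Connectivity, components, blocks and neighbors refer to the underlying undirected multigraph.
Connected digraphs are non-null, and a set of vertices is {\it connected} if it induces a connected subdigraph.
The {\it reverse} of a digraph is obtained by reversing all its edges.
Vertices and edges are drawn from a fixed countably infinite set.

A thread {\it from $r$} is a thread traversed starting at its end $r$.
It is {\it forward} if all its edges are traversed from tail to head.
It is an {\it $r$--$C$ thread} if its last vertex, and no other, belongs to the set $C$.
We write $uPv$ for the part of a thread $P$ between $u$ and $v$.

If $\eta$ is an embedding of a loopless digraph and $P$ is a directed path in that digraph, then $\eta(P)$ denotes the directed walk formed by the images of the edges of $P$.
This walk contains $\eta(v)$ only if $v\in V(P)$, and edge-disjoint paths give edge-disjoint walks.
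Since directed walks can be shortened to directed paths, it follows that embeddability is transitive.

\section{Tools for well-quasi-ordering} \label{sec:wqo}

We freely use the elementary facts that every infinite sequence in a well-quasi-order has an infinite non-decreasing subsequence, and that finite unions and finite products of well-quasi-orders are well-quasi-orders.
We use Higman's lemma \cite{higman} in the following form: finite lists over a well-quasi-order are well-quasi-ordered, where one list is below another if its entries can be sent injectively to entries of the other that are at least as large.

A {\it $Q$-labelled} digraph is a digraph $D$ with a map $\phi:V(D)\to Q$.
An embedding $\eta$ of $(D,\phi)$ in $(D',\phi')$ is always required to satisfy $\phi(v)\le_Q\phi'(\eta(v))$ for all $v$.
A class $\F$ of digraphs is {\it well-behaved} if, for every well-quasi-order $Q$, its $Q$-labelled members are well-quasi-ordered by embeddability.

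\begin{lemma} \label{apex}
Let $\F$ be well-behaved and let $m\ge0$ be an integer.
Then the digraphs $D$ such that $D-Z\in\F$ for some set $Z$ of at most $m$ vertices form a well-behaved class.
\end{lemma}

\begin{pf}
By induction on $m$, it is enough to treat a sequence of labelled digraphs $(D_i,\phi_i)$ with vertices $z_i$ such that $D_i-z_i\in\F$.
To the label of each $v\ne z_i$, append the number of edges from $v$ to $z_i$ and the number of edges from $z_i$ to $v$.
For some $i<j$ we have $\phi_i(z_i)\le_Q\phi_j(z_j)$ and $D_i-z_i$ embeds in $D_j-z_j$ with the new labels.
Extend this embedding by sending $z_i$ to $z_j$ and the edges at $z_i$ to distinct edges at $z_j$, as the new labels permit.
\end{pf}

The other tool is a version of Nash-Williams' minimal bad sequence argument \cite{nw63} with a gap condition.
It is a variant of the lemma on trees of Robertson and Seymour \cite{rs4} and of the minimality principle behind K\v{r}\'{\i}\v{z}'s theorem \cite{kriz} (see also \cite{freund}).
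We prove it directly.

Let $\gap$ be a reflexive relation, not necessarily transitive.
An infinite sequence $a_1,a_2,\dots$ is {\it bad} if $a_i\ngap a_j$ whenever $i<j$.

\begin{lemma} \label{minimal}
Let $\gap$ be a reflexive relation on a set $S$.
Suppose that each $a\in S$ has a size $|a|$ and a width $\lambda(a)$, both nonnegative integers, and finitely many children in $S$, each of size less than $|a|$.
Suppose also that
\begin{equation} \label{lift}
\text{if $c$ is a child of $b$, $a\gap c$ and $\lambda(a)\le\lambda(b)$, then $a\gap b$.}
\end{equation}
If $S$ contains a bad sequence, then it contains one such that the set of all children of its terms contains no bad sequence.
\end{lemma}

\begin{pf}
For $A\subseteq S$, let $\ch(A)$ be the set of children of members of $A$, and let $A^\circ$ be the set of all terms of bad sequences in $A$.
The operation $A\mapsto A^\circ$ is monotone, and $(A^\circ)^\circ=A^\circ$.
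A bad sequence has distinct terms and its infinite subsequences are bad, so
\begin{equation} \label{finite}
A^\circ\cap A'\subseteq (A')^\circ\quad\text{whenever $A-A'$ is finite.}
\end{equation}
Call $F\subseteq S$ {\it closed} if $\ch(F)^\circ\subseteq F$, or equivalently $\ch(F)^\circ\subseteq F^\circ$.
The intersection of two closed sets is closed.
A {\it leader} of $F$ is a member of $F^\circ$ of least width.

Put $S_1=S$.
Given a closed set $S_n$ with $S_n^\circ\neq\emptyset$, choose a closed set $F_n\subseteq S_n$ and a leader $a_n$ of $F_n$, with $|a_n|$ minimum over all such pairs.
Put
\[
S_{n+1}=\{b\in F_n^\circ: a_n\ngap b\}.
\]
Some bad sequence in $F_n$ starts with $a_n$, so $S_{n+1}^\circ\ne\emptyset$.
To see that $S_{n+1}$ is closed, let $c\in\ch(S_{n+1})^\circ$, and let $b\in S_{n+1}$ have $c$ as a child.
Then $c\in F_n^\circ$ because $F_n$ is closed.
Also $\lambda(a_n)\le\lambda(b)$ and $a_n\ngap b$, so $a_n\ngap c$ by \eqref{lift}.
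Hence $c\in S_{n+1}$.
The construction therefore continues, and gives sets $F_1\supseteq F_2\supseteq\cdots$ and a bad sequence $a_1,a_2,\dots$.

Let $A=\{a_1,a_2,\dots\}$.
Let $G_n$ be the finite set of those proper descendants of $a_n$ (children, children of children, and so on) that lie in $F_n$, and let $G=\bigcup_nG_n$.
For each $n$, all but finitely many members of $A\cup G$ lie in $F_n$.
Any $c\in\ch(A\cup G)^\circ$ is a child of a member of $\{a_n\}\cup G_n\subseteq F_n$ for some $n$.
By \eqref{finite}, $c\in\ch(F_n)^\circ\subseteq F_n$, and so $c\in G_n$.
Thus $\ch(A\cup G)^\circ\subseteq G$.
In particular, $G$ is closed and $\ch(A)^\circ\subseteq G^\circ$.

Suppose that $G$ has a leader $b$, say $b\in G_n$.
By \eqref{finite}, $b$ is also a leader of the closed set $G\cap F_n\subseteq S_n$.
As $|b|<|a_n|$, this contradicts the choice of $a_n$.
So $G^\circ=\emptyset$, and hence $\ch(A)^\circ=\emptyset$.
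\end{pf}

\section{Intersecting families} \label{sec:hit}

This section supplies the bound on the number of vertices to be deleted.
The construction of a ladder in the following proof is the bramble argument of Birmel\'e, Bondy and Reed \cite{bbr} (see also \cite{rw}).
That long ladders contain alternating paths was observed in \cite[Section 7]{lm}.

\begin{lemma} \label{hitting}
Let $k\ge1$, let $D$ be a digraph with no $k$-alternating path, and let $\C$ be a family of pairwise intersecting connected subsets of $V(D)$.
Then some set of fewer than $18k^2$ vertices meets every member of $\C$.
\end{lemma}

\begin{pf}
Write $\tau(\C')$ for the least size of a set meeting every member of a family $\C'$.
Let $n=(3k)^2$, and suppose that $\tau(\C)\ge2n$.

Among the threads that meet some member of $\C$ in exactly their last vertex, choose a longest one $P$, and let $C$ be such a member.
Then $P$ meets every $C'\in\C$.
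Otherwise we could extend $P$ inside $C$ until it first reaches $C'$.

Let $P_1$ be the shortest initial segment of $P$ such that the family $\C_1$ of members meeting $P_1$ has $\tau(\C_1)\ge n$, and let $P_2=P-V(P_1)$.
Adding one vertex to the segment raises $\tau$ by at most one, so $\tau(\C_1)=n$ and $\tau(\C-\C_1)\ge n$.
Any set of fewer than $n$ vertices therefore misses a member of $\C_1$ and a member of $\C-\C_1$.
The union of these two members is connected and meets both $P_1$ and $P_2$.
By Menger's theorem, there are $n$ disjoint threads between $P_1$ and $P_2$ with no internal vertex on $P$.
Every sequence of $(3k)^2$ distinct numbers has a monotone subsequence of length $3k$ \cite{es}.
So we may select $R_1,\dots,R_{3k}$ from these threads so that their ends $u_1,\dots,u_{3k}$ occur in order along $P_1$, and their ends $v_1,\dots,v_{3k}$ occur in order, in one direction or the other, along $P_2$.

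For $j=2,5,\dots,3k-1$, consider the three threads
\[
u_{j-1}P_1u_{j+1},\qquad
u_{j-1}P_1u_jR_jv_jP_2v_{j+1}R_{j+1}u_{j+1},\qquad
u_{j-1}R_{j-1}v_{j-1}P_2v_jR_ju_jP_1u_{j+1}.
\]
Each pair of the three edges of $P_1\cup R_j$ at $u_j$ is used by one of them.
Two of these edges both enter or both leave $u_j$, so one of the three threads has a pivot at $u_j$.
The $k$ threads so chosen are disjoint, and joining them along $P_1$ gives a thread with at least $k$ pivots, a contradiction.
\end{pf}

\section{Branches} \label{sec:branches}

We now define the parameter of the induction and prove the structural result, Lemma \ref{head}.

Given a thread from a vertex $v$, write down $+$, and then write $+$ or $-$ for each successive edge according as it is traversed from tail to head or from head to tail.
The {\it turns} of the thread are the changes of sign in this sequence.
Thus there is one turn for each pivot, and one more if the first edge enters $v$.
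A thread is forward exactly when it has no turn.

For an integer $d\ge0$, a connected digraph is {\it $d$-shallow} if it or its reverse has a vertex from which every thread has fewer than $d$ turns.
Let $\F_d$ be the class of digraphs whose components are all $d$-shallow.
The only member of $\F_0$ is the null digraph.

A {\it $d$-branch} is a pair $(D,r)$, where $r$ is a vertex of $D$ called the {\it root}, such that $D$ and $D-r$ are connected and every thread from $r$ has at most $d$ turns.
Fix a $d$-branch $(D,r)$ for the rest of this section.
Since $D-r$ is connected, $r$ lies in a unique block $B$.
Every thread with both ends in $B$ lies in $B$.
For $v\in V(B)$, let $D_v$ be the component of $D-E(B)$ containing $v$.
The sets $V(D_v)$ partition $V(D)$, each $D_v$ meets $B$ only in $v$, and $D_r$ is the single vertex $r$.

A {\it target} is a connected set $C\subseteq V(B)-\{r\}$ such that every $r$--$C$ thread is forward.

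\begin{lemma} \label{targets}
Any two targets intersect.
\end{lemma}

\begin{pf}
Suppose that $C$ and $C'$ are disjoint targets.
Then $B$ has at least three vertices, so it is 2-connected.
A connected set $U\subseteq V(B)-\{r\}$ containing a target is itself a target, since an $r$--$U$ thread can be continued inside $U$ until it first reaches that target.
As $B-r$ is connected, we may therefore enlarge $C$ and $C'$ until they partition $V(B)-\{r\}$.
Let $e$ be an edge between them.

If $r$ has a neighbor in $C$, then some $r$--$C'$ thread ends with $e$, so the head of $e$ is in $C'$.
The same holds with $C$ and $C'$ exchanged.
So we may assume that $r$ has no neighbor in $C'$.

Take two internally disjoint threads from $r$ to a vertex of $C'$, and stop each at its first vertex in $C'$.
The resulting threads $P_1$ and $P_2$ have disjoint nonempty interiors, both contained in $C$.
Let $R$ be a shortest thread in $B[C]$ between these interiors.
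We obtain an $r$--$C'$ thread by starting along $P_1$, crossing $R$ and finishing along $P_2$, and another by exchanging the roles of $P_1$ and $P_2$.
They traverse $R$ in opposite directions, so they are not both forward, a contradiction.
\end{pf}

In particular, there is at most one vertex $y$ such that $\{y\}$ is a target.
If it exists, we call it the {\it exit} of $(D,r)$ and make the following definitions.
\begin{itemize}
\item The {\it top} of $(D,r)$ is the digraph obtained from $D$ by deleting $V(D_y)-\{y\}$.
\item The {\it children} of $(D,r)$ are the pairs $(D[V(K)\cup\{y\}],y)$, where $K$ is a component of $D_y-y$.
\item The {\it width} $\lambda(D,r)$ is the maximum number of edge-disjoint threads from $r$ to $y$. All such threads are forward and lie in the top.
\end{itemize}
If there is no exit, then the top is $D$, there are no children, and the width is $0$.

The digraph $D$ is the union of its top and its children, and any two of these share only the exit.
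Each child has fewer vertices than $D$.
Each child is again a $d$-branch, because prefixing a forward thread from $r$ to $y$ does not change the number of turns of a thread from $y$.

\begin{lemma} \label{head}
If $H$ is the top of a $d$-branch, then $H-Z\in\F_d$ for some set $Z$ of at most $72(d+1)^2$ vertices.
\end{lemma}

\begin{pf}
There is no $(2d+2)$-alternating path in $D$.
Indeed, a shortest thread from $r$ to such a path, continued along it in one of the two directions, would have at least $d+1$ pivots.
By Lemma \ref{targets} and Lemma \ref{hitting} applied to $B$, there is a set $Z\subseteq V(B)$ of at most $18(2d+2)^2$ vertices that contains $r$ and meets every target.

Suppose that a component $K$ of $H-Z$ is not $d$-shallow.
Let $P$ be any $r$--$V(K)$ thread in $D$, and let $w$ be its last vertex.
Both $K$ and its reverse have a thread from $w$ with at least $d$ turns.
Continue $P$ along the former if the last sign of $P$ is $+$, and along the edges of $K$ corresponding to the latter otherwise.
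This adds at least $d$ turns, so $P$ has none.
Hence every $r$--$V(K)$ thread is forward.

Let $C$ be the set of vertices $v\in V(B)$ such that $D_v$ meets $K$.
It is connected because $K$ is, it contains $V(K)\cap V(B)$, and it does not contain $r$.
An $r$--$C$ thread ending at $v$ lies in $B$ and extends inside $D_v$ to an $r$--$V(K)$ thread, so it is forward.
Thus $C$ is a target, and it contains some $z\in Z$.
Now $K$ is connected, meets $D_z$ and avoids $z$, so $K\subseteq D_z-z$.
Hence $C=\{z\}$, and $z$ is the exit.
But then $K$ is disjoint from $H$, a contradiction.
\end{pf}

\section{Embeddings of branches} \label{sec:embed}

In this section we pass from tops to whole branches.
Fix $d\ge0$ and a well-quasi-order $Q$, and let $S$ be the set of $Q$-labelled $d$-branches.
Tops and children inherit their labels.
For $a,b\in S$, we write
\begin{itemize}
\item $a\le b$ if some embedding of $a$ in $b$ sends root to root;
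\item $a\le_t b$ if some embedding of the top of $a$ in the top of $b$ sends root to root and, if $a$ has an exit, sends it to an exit of $b$;
\item $a\gap b$ if there are $m\ge0$ and $b=b_0,b_1,\dots,b_m$, each after the first a child of its predecessor, such that $a\le b_m$ and $\lambda(a)\le\lambda(b_i)$ for $0\le i<m$.
\end{itemize}
The first two relations are quasi-orderings.
Directly from the definition, $a\le b$ implies $a\gap b$, and $\gap$ satisfies \eqref{lift}.

The second case of the next lemma adapts the treatment of ``loose'' blocks in \cite[Section 5]{lm}.

\begin{lemma} \label{glue}
Let $a,b\in S$ with $a\le_t b$.
Then $a\le b$ in each of the following cases.
\begin{enumerate}
\item There is an injection $\iota$ from the children of $a$ to the children of $b$ with $c\le\iota(c)$ for every child $c$ of $a$.
\item $a\gap b$.
\end{enumerate}
\end{lemma}

\begin{pf}
Write $a=(D,r)$, let $H$ be its top, and let $\alpha$ be an embedding witnessing $a\le_t b$.
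If $a$ has no exit, then $H=D$ and $\alpha$ shows that $a\le b$.
So let $y$ be the exit of $a$.
In the first case, $\alpha$ and the embeddings of the children all send $y$ to the exit of $b$, and their images are otherwise disjoint.
Their union is the required embedding.

In the second case, take $b_0,\dots,b_m$ as in the definition of $\gap$, and let $\beta$ witness $a\le b_m$.
We may assume that $m\ge1$.
Let $r_i$ be the root of $b_i$.
Then $r_{i+1}$ is the exit of $b_i$ for $i<m$, and $\alpha(y)=r_1$ and $\beta(r)=r_m$.
Let $\ell=\lambda(a)$.
By the condition on widths, the union of the tops of $b_1,\dots,b_{m-1}$ contains edge-disjoint directed paths $M_1,\dots,M_\ell$ from $r_1$ to $r_m$.
(If $m=1$, each $M_i$ is the single vertex $r_1$.)

Let $P_1,\dots,P_\ell$ be edge-disjoint threads in $H$ from $r$ to $y$.
By the edge version of Menger's theorem in the underlying graph, $V(H)$ has a partition $(X,Y)$ with $r\in X$, $y\in Y$ and exactly $\ell$ edges between $X$ and $Y$.
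Add $V(D)-V(H)$ to $Y$; this creates no further edge between the two sides.
Each $P_i$ contains exactly one of the $\ell$ edges, say $e_i$.
As $P_i$ is forward, $e_i$ has its tail $u_i$ in $X$ and its head $v_i$ in $Y$.

Let $\eta$ agree with $\alpha$ on $D[X]$ and with $\beta$ on $D[Y]$.
Let $\eta(e_i)$ be a directed path from $\alpha(u_i)$ to $\beta(v_i)$ contained in the concatenation of the three directed walks
\[
\alpha(u_iP_iy),\qquad M_i,\qquad \beta(rP_iv_i).
\]
To check that $\eta$ is an embedding, consider three subdigraphs of $b$: its top, $\bigcup_iM_i$, and $b_m$.
They are pairwise edge-disjoint.
The set $\alpha(X)$ avoids $r_1$, so it meets only the first of them, and $\beta(Y)$ avoids $r_m$, so it meets only the third.
Hence $\eta$ is injective on vertices, and the conditions on edges can be checked in each of the three subdigraphs separately.

In the first, $\eta$ uses the $\alpha$-images of $D[X]$ and of the paths $u_iP_iy$.
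These subdigraphs of $H$ are pairwise edge-disjoint, and $u_iP_iy$ meets $X$ only in $u_i$.
So the conditions hold there because $\alpha$ is an embedding.
In the third, the same argument applies to $\beta$, $D[Y]$ and the paths $rP_iv_i$, which meet $Y$ only in $v_i$.
In the second, the paths $M_i$ are edge-disjoint and contain no image of a vertex.
Finally, $\eta$ respects labels and sends $r$ to $r_0$.
\end{pf}

\begin{lemma} \label{branches}
If $\F_d$ is well-behaved, then $(S,\le)$ is a well-quasi-order.
\end{lemma}

\begin{pf}
By Lemmas \ref{apex} and \ref{head}, the tops of $d$-branches form a well-behaved class.
Append to each label one of three incomparable marks, recording whether the vertex is the root, the exit, or neither.
This shows that $(S,\le_t)$ is a well-quasi-order.

Below, ``bad'' refers to $\gap$.
If a subset of $S$ contains no bad sequence, then it is well-quasi-ordered by $\le$.
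Indeed, any infinite sequence in it has an infinite subsequence that is non-decreasing under $\le_t$.
This subsequence has a term $a$ and a later term $b$ with $a\gap b$, and then $a\le b$ by the second case of Lemma \ref{glue}.

It remains to show that $S$ contains no bad sequence.
Suppose that it does.
Apply Lemma \ref{minimal}, with the number of vertices as the size, to obtain a bad sequence $a_1,a_2,\dots$ whose set of children contains no bad sequence.
These children are then well-quasi-ordered by $\le$.
By Higman's lemma, there are $i<j$ such that $a_i\le_t a_j$ and the list of children of $a_i$ is below that of $a_j$.
The first case of Lemma \ref{glue} gives $a_i\le a_j$.
So $a_i\gap a_j$, a contradiction.
\end{pf}

\section{Digraphs with no long alternating path} \label{sec:final}

\begin{theorem} \label{shallow}
The class $\F_d$ is well-behaved for all $d\ge0$.
\end{theorem}

\begin{pf}
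This is trivial for $d=0$.
Assume that $\F_d$ is well-behaved.
Consider the labelled connected digraphs that have a vertex $v$ from which every thread has at most $d$ turns.
To each of them add a root $r$, with the same label as $v$, and one edge from $r$ to $v$.
The result is a $d$-branch.
In a root-preserving embedding between two such branches, the images of the original vertices and edges avoid the root, so it restricts to an embedding between the original digraphs.
By Lemma \ref{branches}, these digraphs are well-quasi-ordered, and hence so are their reverses.
Thus the $(d+1)$-shallow digraphs form a well-behaved class.
Higman's lemma, applied to lists of components, shows that $\F_{d+1}$ is well-behaved.
\end{pf}

Restoring loops gives Theorem \ref{main}, which we state again in the present terminology.

\begin{corollary}
For every integer $k\ge1$ and every well-quasi-order $Q$, the $Q$-labelled digraphs, possibly with loops, that contain no $k$-alternating path are well-quasi-ordered by embeddability.
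\end{corollary}

\begin{pf}
Given an infinite sequence of such digraphs, delete all loops, and append to the label of each vertex the number of loops it had.
Every thread has fewer than $k$ pivots, and hence at most $k$ turns.
So the resulting digraphs belong to $\F_{k+1}$.
By Theorem \ref{shallow}, one of them has an embedding $\eta$ in a later one.
The new labels allow us to extend $\eta$ by sending the loops at each vertex $v$ to distinct loops at $\eta(v)$.
\end{pf}

\end{document}
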